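\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lq}{{L^q(\Omega)}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Conservative stochastic Cahn--Hilliard/Allen--Cahn equations: a short proof]
{A short proof of well-posedness for stochastic Cahn--Hilliard and conserved Allen--Cahn equations with logarithmic potential and conservative noise}
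\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cahn--Hilliard equation; conserved Allen--Cahn equation; singular potential; conservative noise; pathwise uniqueness.}

\begin{abstract}
We give a short proof of the well-posedness results of Di Primio, Grasselli and Scarpa for the periodic Cahn--Hilliard and conserved Allen--Cahn equations with a potential of logarithmic type and noise in divergence form. Both equations are approximated by one sequence of finite-dimensional stochastic differential equations, in which the noise is divided by the supremum norm of the unknown whenever this norm exceeds one. A single energy inequality gives all the bounds, and the estimates that prove uniqueness show that the sequence is Cauchy. No stochastic compactness is needed. For the Allen--Cahn equation with small noise, the argument gives pathwise uniqueness and probabilistically strong solutions up to dimension three, where the original result gave them in dimension one.
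\end{abstract}

\maketitle

\section{Introduction}

Phase separation in a binary mixture is commonly described through the difference $\varphi\in[-1,1]$ of the two concentrations and the free energy $\int(\frac12|\nabla\varphi|^2+F(\varphi))$. The model potential is that of Flory and Huggins,
\[
F(s)=\vartheta\left[(1+s)\ln(1+s)+(1-s)\ln(1-s)\right]-\vartheta_0s^2,\qquad 0<\vartheta<\vartheta_0 .
\]
Its derivative blows up at $\pm1$, which keeps $\varphi$ in the physical range. The Cahn--Hilliard equation \cite{CH} and the conserved Allen--Cahn equation \cite{RS} are two gradient flows of this energy that preserve the mass. Following Cook \cite{Cook}, thermal fluctuations are added to the flux, so that the mass is still preserved. On the torus $\Td=\R^d/\mathbb Z^d$, $d\in\{1,2,3\}$, both models are contained in the mixed problem
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm d\varphi+\left[-\alpha\Delta\mu+\beta(\mu-\overline\mu)\right]\mathrm dt=\Div\boldsymbol G(\varphi)\dd W&\text{in }\Td\times(0,T),\\
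\mu=-\Delta\varphi+F'(\varphi)&\text{in }\Td\times(0,T),\\
\varphi(0)=\varphi_0&\text{in }\Td.
\end{cases}
\end{equation}
Here $\alpha\ge0$, $\beta\in[0,1]$, $\alpha+\beta>0$, and the bar is the spatial mean. The Cahn--Hilliard equation is the case $(\alpha,\beta)=(1,0)$, and the Allen--Cahn equation is the case $(\alpha,\beta)=(0,1)$.

Di Primio, Grasselli and Scarpa \cite{DGS} proved that \eqref{eq:main} has a unique probabilistically strong solution when $\alpha>0$. For the Allen--Cahn equation with small noise they obtained martingale solutions for $d\le3$, and uniqueness for $d=1$. Their construction first regularises the potential and the noise under additional hypotheses on the data, and derives eight estimates, one of them for exponential moments. Stochastic compactness is then used three times: to remove the regularisation, to remove the additional hypotheses, and to let $\alpha\to0$. The closest later work known to us is by Ba\v nas and Metzger \cite{BM}. They treat the Cahn--Hilliard equation with the double-obstacle potential and a space-dependent conservative noise that vanishes at the pure phases. They reach strong solutions by monotonicity, through two successive limits and an $H^1$ bound for moments of order less than two. For a regular double-well potential with transport noise, see \cite{BCGKW}.

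The aim of this paper is to prove the results of \cite{DGS} with one approximation and one limit. The difficulty lies in the It\^o correction to the energy, which contains $\int|\nabla\varphi|^4$. This term is at most $9\|\varphi\|_{L^\infty}^2\|\Delta\varphi\|_{L^2}^2$, so it is harmless when $|\varphi|\le1$, as exploited in \cite[Section 4.5]{DGS}. However, the bound $|\varphi|\le1$ is lost once $F$ is regularised. Our remedy is to multiply the noise in the approximate equation for $u$ by the number
\[
\rho(u)=\frac1{\max\{1,\|u\|_{L^\infty}\}} .
\]
This factor is constant in space, so the noise remains a divergence. It cancels the supremum norm in the estimate above, and it tends to $1$ because the potential pushes $u$ into $[-1,1]$. We also tie the number of Galerkin modes to the regularisation of $F$, which makes the projection errors negligible. The approximations are then compared in $H^{-1}$ if $\alpha>0$, and in $L^1$ if $\alpha=0$. The $L^1$ estimate also gives uniqueness for the Allen--Cahn equation in dimensions two and three, a question left open in \cite[Remark 2.9]{DGS}.

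Several ingredients are borrowed, although all the estimates are proved below. The $H^{-1}$ estimate is that of \cite[Section 3.1]{DGS}, with error terms added. Proving that Yosida approximations form a Cauchy sequence is classical \cite{Brezis}. They are combined with a Galerkin scheme, in two separate limits, in \cite{Scarpa}. The bound on the mean of the chemical potential adapts an argument of \cite{KNP,MZ}, also used in \cite{DGS}. It\^o's formula for a smoothed $L^1$ norm is a standard tool for quasilinear equations \cite{DHV,HZ}, and $L^1$ contraction is known for second-order equations with conservative noise, see \cite{FGG}. Norm cut-offs are a common localisation device. The particular feature of ours is that its level stays fixed.

Section \ref{sec:main} contains the setting and the statements. The uniqueness theorems are proved in Section \ref{sec:unique}, and the existence theorems in Section \ref{sec:exist}.

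\section{Preliminaries and main results}\label{sec:main}

\subsection{Functional setting and notation}
Fix $T>0$, a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t)_{t\in[0,T]},\mathbb P)$ satisfying the usual conditions, and a cylindrical Wiener process $W$, whose coordinates $W_k$ are independent Brownian motions. Let $H=L^2(\Td)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and let $V=H^1(\Td)$. A noise coefficient is a sequence $\sigma=(\sigma_k)_k$. We write $\sigma\dd W=\sum_k\sigma_k\dd W_k$ and $\|\sigma\|^2=\sum_k\|\sigma_k\|^2$, and likewise for other Hilbert norms. We set
\[
Ay=-\alpha\Delta y+\beta(y-\overline y).
\]
This operator is bounded from $V$ to $V^*$, and from $H$ to $H$ if $\alpha=0$.

Let $P_n$ be the orthogonal projection of $H$ onto the space $H_n$ of trigonometric polynomials with frequencies $|j|\le n^2$, and let $Q_n=I-P_n$. These projections commute with derivatives, and
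\begin{equation}\label{eq:tail}
\|Q_ny\|\le n^{-2}\|\nabla Q_ny\|\le n^{-2}\|\nabla y\|\qquad\forall\,y\in V.
\end{equation}
For smooth $u$ one has $\int|\nabla u|^4=-\int u\,(|\nabla u|^2\Delta u+2\nabla^2u\nabla u\cdot\nabla u)$ and $\|\nabla^2u\|=\|\Delta u\|$. Hence
\begin{equation}\label{eq:L4}
\|\nabla u\|_{L^4}^2\le3\|u\|_{L^\infty}\|\Delta u\|.
\end{equation}
Since $d\le3$, we also have the Gagliardo--Nirenberg and Sobolev inequalities
\begin{equation}\label{eq:GN}
\|y\|_{L^\infty}\le C\|y\|^{1/4}\|y\|_{W^{1,6}}^{3/4},\qquad\|y\|_{W^{1,6}}\le C\|y\|_{H^2}.
\end{equation}
For a continuous real local martingale $M$ with $M(0)=0$, let $M^*(t)=\sup_{s\le t}|M(s)|$. For $q\ge1$ we fix a constant $c_q\ge1$ in the Burkholder--Davis--Gundy inequality
\begin{equation}\label{eq:BDG}
\|M^*(t)\|_\Lq\le c_q\|\langle M\rangle_t^{1/2}\|_\Lq .
\end{equation}

\subsection{Basic assumptions}
We assume the following throughout. These are the hypotheses of \cite{DGS}, except that strict convexity and the blow-up of $\Psi''$ are not required.
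\begin{itemize}
\item[\textbf{(A1)}] $F=\Psi+R$, where $\Psi\in C^0([-1,1])\cap C^2((-1,1))$ is convex, $\Psi'(s)\to\pm\infty$ as $s\to\pm1$, and $R\in C^2(\R)$.
\item[\textbf{(A2)}] $\boldsymbol G(u)=(g_k(u))_k$, where $g_k\in W^{2,\infty}(-1,1;\R^d)$ and $L^2:=\sum_k\|g_k\|_{W^{2,\infty}}^2<\infty$.
\end{itemize}
Of the constant $L$, called $L_{\boldsymbol G}$ in \cite{DGS}, we only use that $\sum_k\|g_k'\|_{L^\infty}^2$ and $\sum_k\|g_k''\|_{L^\infty}^2$ are at most $L^2$.

Problem \eqref{eq:main} involves only the values of $F'$ and $g_k'$ on $(-1,1)$, so we may normalise the data. Moving an affine function from $\Psi$ to $R$, we assume $\Psi(0)=\Psi'(0)=0$, so that $\Psi\ge0$. Cutting off $R$ outside $[-1,1]$ and adding a constant, we assume $R\ge0$ and $R,|R'|,|R''|\le C_R$ on $\R$. Finally, we assume $g_k(0)=0$ and extend $g_k$ to a $C^1$ function on $\R$ that is affine on both sides of $[-1,1]$. This leaves the bounds on $g_k'$ and $g_k''$ unchanged.

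Write $B_k(u)=\Div g_k(u)=g_k'(u)\cdot\nabla u$. Each $B_k(u)$ has zero mean, and for $u,u'\in V$
\begin{equation}\label{eq:B}
\sum_k|B_k(u)|^2\le L^2|\nabla u|^2\quad\text{a.e.},\qquad\|B(u)-B(u')\|_{V^*}\le L\|u-u'\|.
\end{equation}
For smooth $u$ we have $|\nabla B_k(u)|\le\|g_k''\|_{L^\infty}|\nabla u|^2+\|g_k'\|_{L^\infty}|\nabla^2u|$, so \eqref{eq:L4} gives
\begin{equation}\label{eq:gradB}
\|\nabla B(u)\|\le L(1+3\|u\|_{L^\infty})\|\Delta u\|.
\end{equation}

\subsection{Main results}
Fix $p\ge2$. An initial datum is \emph{admissible} if
\[
\varphi_0\in L^p(\Omega,\mathscr F_0;V),\qquad|\varphi_0|\le1\ \text{a.e.},\qquad|\overline{\varphi_0}|\le1-\delta_0\ \text{a.s., for some }\delta_0\in(0,1).
\]
The second condition is equivalent to the requirement $F(\varphi_0)\in L^{p/2}(\Omega;L^1(\Td))$ of \cite{DGS}, where $F$ is bounded on $[-1,1]$ and set equal to $+\infty$ outside.

\begin{defin}[strong solution, {\cite[Definition 2.4]{DGS}}]\label{def:sol}
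A strong solution to \eqref{eq:main} with admissible datum $\varphi_0$ is a progressively measurable process $\varphi$ such that $|\varphi|<1$ a.e.\ in $\Omega\times(0,T)\times\Td$,
\begin{gather*}
\varphi\in L^p(\Omega;C^0([0,T];H))\cap L^p_w(\Omega;L^\infty(0,T;V))\cap L^p(\Omega;L^2(0,T;H^2(\Td))),\\
\mu:=-\Delta\varphi+F'(\varphi)\in L^{p/2}(\Omega;L^2(0,T;H)),\qquad\alpha\mu\in L^{p/2}(\Omega;L^2(0,T;V)),
\end{gather*}
and, almost surely,
\begin{equation}\label{eq:weak}
\varphi(t)=\varphi_0-\int_0^tA\mu\dd s+\int_0^tB(\varphi)\dd W\quad\text{in }V^*,\quad\forall\,t\in[0,T].
\end{equation}
The subscript $w$ indicates weak$^*$ measurability.
\end{defin}

We begin with uniqueness. In the next two statements, $\varphi_1,\varphi_2$ are strong solutions with admissible data $\varphi_{01},\varphi_{02}$, and $C$ does not depend on these data.

\begin{thm}[uniqueness for the mixed problem]\label{thm:uCH}
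Let $d\le3$, $\alpha>0$ and $\beta\in[0,1]$. If $\overline{\varphi_{01}}=\overline{\varphi_{02}}$, then
\[
\|\varphi_1-\varphi_2\|_{L^p(\Omega;C^0([0,T];V^*))\cap L^p(\Omega;L^2(0,T;V))}\le C\|\varphi_{01}-\varphi_{02}\|_{L^p(\Omega;V^*)}.
\]
\end{thm}

\begin{thm}[uniqueness for the Allen--Cahn problem]\label{thm:uAC}
Let $d\le3$, $\alpha=0$ and $L^2<2\beta$. Then
\[
\sup_{t\in[0,T]}\E\|\varphi_1(t)-\varphi_2(t)\|_{L^1}\le C\,\E\|\varphi_{01}-\varphi_{02}\|_{L^1}.
\]
In particular, two strong solutions with the same datum are indistinguishable.
\end{thm}

The existence results are the following.

\begin{thm}[existence for the mixed problem]\label{thm:eCH}
Let $d\le3$, $\alpha>0$ and $\beta\in[0,1]$. For every admissible datum, \eqref{eq:main} has a unique strong solution. Moreover, $\mu\in L^p(\Omega;L^2(0,T;V))$.
\end{thm}

\begin{thm}[existence for the Allen--Cahn problem]\label{thm:eAC}
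Let $d\le3$, $\alpha=0$, $\beta\in(0,1]$ and
\begin{equation}\label{eq:small}
L^2\le C_0:=\frac{\beta}{36\,c_{p/2}^2}.
\end{equation}
For every admissible datum, \eqref{eq:main} has a unique strong solution. Moreover, $\mu\in L^p(\Omega;L^2(0,T;H))$.
\end{thm}

\begin{remark}
Theorems \ref{thm:uCH}, \ref{thm:eCH} and \ref{thm:eAC} contain Theorems 2.7, 2.10 and 2.11 of \cite{DGS}, since a strong solution is in particular a martingale solution. As in the proof given there, $C_0$ depends on $p$ through \eqref{eq:BDG}. Here it is independent of $F$ and $T$.

Theorem 2.8 of \cite{DGS} asserts uniqueness for $d=1$ and $L^2<\frac12$. It is printed for all $\beta\in(0,1]$, but its proof treats $\beta=1$. A change of time replaces $(\beta,L^2)$ by $(1,L^2/\beta)$, so that proof covers $L^2<\beta/2$, while the printed wording would amount to uniqueness for noise of any size. Theorem \ref{thm:uAC} contains the range $L^2<\beta/2$ for every $\beta$, and the printed statement for $\beta\ge\frac14$. We make no claim when $\alpha=0$ and $L^2\ge2\beta$.
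\end{remark}

\section{Proof of Theorems \ref{thm:uCH} and \ref{thm:uAC}}\label{sec:unique}

We allow errors in the equation, so that the estimates of this section also apply to the approximations. A \emph{perturbed solution} is a quadruple $(u,v,e,r)$ of progressively measurable processes with $|v|<1$ a.e., $\overline{r_k}=0$ for all $k$, and
\begin{equation}\label{eq:pert}
\mathrm du+A\mu\dd t=(B(u)+r)\dd W,\qquad\mu=-\Delta u+\Psi'(v)+R'(u)+e.
\end{equation}
We require that $u\in L^2(\Omega;C^0([0,T];H)\cap L^2(0,T;H^2(\Td)))$, that $\|e\|,\|r\|\in L^2(\Omega\times(0,T))$, and that $\|\Psi'(v)\|,\|\alpha\mu\|_V\in L^1(\Omega;L^2(0,T))$. If $\varphi$ is a strong solution, then $(\varphi,\varphi,0,0)$ is a perturbed solution.

Given two perturbed solutions $(u_i,v_i,e_i,r_i)$, $i=1,2$, we set
\begin{gather*}
w=u_1-u_2,\qquad z=v_1-v_2,\qquad f=\Psi'(v_1)-\Psi'(v_2),\qquad e=e_1-e_2,\qquad r=r_1-r_2,\\
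\sigma=B(u_1)-B(u_2)+r,\qquad\theta=\|f\|\,\|w-z\|+\|e\|^2+\|r\|^2,\qquad\Theta=\int_0^T\theta\dd t.
\end{gather*}
By convexity, $fz\ge0$. For two strong solutions, $\Theta=0$. The constants $C$ in this section do not depend on the solutions.

\subsection{The mixed problem}

\begin{lem}\label{lem:dual}
Let $\alpha>0$ and $q\ge1$. If $\overline{w(0)}=0$ and $w\in L^{2q}(\Omega;C^0([0,T];H)\cap L^2(0,T;V))$, then
\[
\Big\|\sup_{t\le T}\|w(t)\|_{V^*}^2+\int_0^T\|w\|_V^2\dd t\Big\|_\Lq\le C\,\big\|\|w(0)\|_{V^*}^2+\Theta\big\|_\Lq .
\]
\end{lem}

\begin{proof}
By \eqref{eq:pert}, $w$ has zero mean at all times. On the zero-mean elements of $V^*$, Fourier expansion shows that $(y,y')_*=\langle y,A^{-1}y'\rangle$ is an equivalent scalar product, and that for every $\eps>0$
\begin{equation}\label{eq:interp}
\|w\|^2\le\eps\|\nabla w\|^2+C_\eps\|w\|_*^2 .
\end{equation}
It\^o's formula for the squared norm in this Hilbert space \cite[Theorem 4.32]{DPZ} reads
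\[
\mathrm d\|w\|_*^2+2(\mu_1-\mu_2,w)\dd t=\|\sigma\|_*^2\dd t+\mathrm dM,\qquad\mathrm dM=2\sum_k(w,\sigma_k)_*\dd W_k .
\]
Since $(f,w)\ge(f,w-z)\ge-\theta$, and by \eqref{eq:B},
\[
(\mu_1-\mu_2,w)\ge\|\nabla w\|^2-C(\|w\|^2+\theta),\qquad\|\sigma\|_*^2\le C(\|w\|^2+\theta).
\]
Put $Z(t)=\sup_{s\le t}\|w(s)\|_*^2+\int_0^t\|\nabla w\|^2\dd s$ and $N(t)=\int_0^t(\|w\|^2+\theta)\dd s$. Then
\[
Z(t)\le C\big(\|w(0)\|_*^2+N(t)+M^*(t)\big),\qquad\langle M\rangle_t\le CZ(t)N(t).
\]
As $Z(T)\in\Lq$, \eqref{eq:BDG} and Young's inequality give $\|Z(t)\|_\Lq\le C\|\|w(0)\|_*^2+N(t)\|_\Lq$. By \eqref{eq:interp}, $N(t)\le\eps Z(t)+C_\eps\int_0^tZ\dd s+\Theta$. We choose $\eps$ small and apply Gronwall's lemma to $\|Z(t)\|_\Lq$.
\end{proof}

Theorem \ref{thm:uCH} is the case $q=p/2$, $\Theta=0$.

\subsection{The Allen--Cahn problem}
For $K>0$, let $\kappa_K$ be the Lipschitz constant of $\Psi'$ on the compact interval $\{|\Psi'|\le K\}\subset(-1,1)$.

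\begin{lem}\label{lem:L1}
Let $\alpha=0$ and $L^2<2\beta$. For all $\eps,K>0$, with $C$ independent of both,
\[
\sup_{t\le T}\E\|w(t)\|_{L^1}\le C\,\E\bigg[\|w(0)\|_{L^1}+\frac\Theta\eps+\eps\Big(1+\kappa_K+\int_0^T\|\nabla u_2\|^2\dd t\Big)+\int_0^T\tau_K\dd t\bigg],
\]
where $\tau_K=\sum_{i=1}^2\int_{\{|\Psi'(v_i)|>K\}}|\Psi'(v_i)|\dd x$.
\end{lem}

\begin{proof}
The function $\eta(s)=\sqrt{s^2+\eps^2}$ satisfies
\[
|s|\le\eta(s)\le|s|+\eps,\quad|\eta'|\le1,\quad0\le\eta''\le\frac1\eps,\quad s^2\eta''(s)\le\eps,\quad|s|\,(1-|\eta'(s)|)\le\eps .
\]
With $h=R'(u_1)-R'(u_2)+e$, we have in $H$
\[
\mathrm dw=\beta\big[\Delta w-(f-\overline f)-(h-\overline h)\big]\mathrm dt+\sigma\dd W .
\]
Apply the finite-dimensional It\^o formula to $\int\eta(P_nw)\dd x$, take expectations, and let $n\to\infty$. Since $\eta'$ and $\eta''$ are bounded and continuous, the stochastic integral has zero mean and dominated convergence applies. After an integration by parts we obtain
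\[
\E\int_{\Td}\eta(w(t))\dd x=\E\int_{\Td}\eta(w(0))\dd x+\E\int_0^t(I_1+\beta I_2+\beta I_3)\dd s,
\]
where
\[
I_1=\int_{\Td}\eta''(w)\Big(\frac12\sum_k\sigma_k^2-\beta|\nabla w|^2\Big)\mathrm dx,\quad I_2=-(f-\overline f,\eta'(w)),\quad I_3=-(h-\overline h,\eta'(w)).
\]
Write $\sigma_k=g_k'(u_1)\cdot\nabla w+(g_k'(u_1)-g_k'(u_2))\cdot\nabla u_2+r_k$. As $L^2<2\beta$, Young's inequality gives
\[
\frac12\sum_k\sigma_k^2\le\beta|\nabla w|^2+Cw^2|\nabla u_2|^2+C\sum_kr_k^2,\qquad\text{so}\qquad I_1\le C\Big(\eps\|\nabla u_2\|^2+\frac\theta\eps\Big).
\]
Next, $|(\overline f,\eta'(w))|\le\|f\|_{L^1}$, $|\eta'(w)-\eta'(z)|\le|w-z|/\eps$, and $f\eta'(z)=|f|\,|\eta'(z)|$. Therefore
\[
I_2\le\int_{\Td}|f|\,(1-|\eta'(z)|)\dd x+\frac\theta\eps\le\kappa_K\eps+2\tau_K+\frac\theta\eps .
\]
For the last step, note that $|f|\le\kappa_K|z|$ where both $|\Psi'(v_i)|\le K$, and $|f|\le2\max_i|\Psi'(v_i)|$ elsewhere. Finally, $I_3\le2\|h\|_{L^1}\le2C_R\|w\|_{L^1}+\eps+\theta/\eps$. Gronwall's lemma completes the proof.
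\end{proof}

For two strong solutions, $\Theta=0$ and $\Psi'(\varphi_i)\in L^1(\Omega\times(0,T)\times\Td)$. Letting $\eps\to0$ and then $K\to\infty$ gives the estimate of Theorem \ref{thm:uAC}. Indistinguishability follows from the continuity of the paths.

\section{Proof of Theorems \ref{thm:eCH} and \ref{thm:eAC}}\label{sec:exist}

The two theorems are proved together: either $\alpha>0$, or $\alpha=0$ and \eqref{eq:small} holds. In the second case $L^2\le\beta/36<2\beta$. Uniqueness is thus known, and it remains to construct a solution. We set $q=p/2$. The constants $C$ may now depend on all the data, but not on $n$.

\subsection{The approximation scheme}
The map $y\mapsto y+\Psi'(y)/n$ is a $C^1$ bijection from $(-1,1)$ onto $\R$ with derivative at least $1$. Call its inverse $J_n$. In the Moreau envelope
\begin{equation}\label{eq:moreau}
\Psi_n(s)=\min_{|y|\le1}\Big\{\Psi(y)+\frac n2(s-y)^2\Big\}\ge0
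\end{equation}
the minimum is attained at $y=J_n(s)$. Hence $\Psi_n\in C^2(\R)$ and
\[
\Psi_n'(s)=\Psi'(J_n(s))=n(s-J_n(s)),\qquad\Psi_n'(0)=0,\qquad0\le\Psi_n''\le n .
\]
Let $F_n=\Psi_n+R$ and $\rho(u)=1/\max\{1,\|u\|_{L^\infty}\}$. We consider the equation in $H_n$
\begin{equation}\label{eq:scheme}
\mathrm du_n+A\mu_n\dd t=\rho(u_n)P_nB(u_n)\dd W,\qquad\mu_n=-\Delta u_n+P_nF_n'(u_n),\qquad u_n(0)=P_n\varphi_0 .
\end{equation}
The space $H_n$ is finite-dimensional, and by \eqref{eq:B} the coefficients are locally Lipschitz with linear growth. So there is a unique global solution, and $\E\sup_{t\le T}\|u_n(t)\|^p<\infty$. The drift and the noise have zero mean, so $\overline{u_n(t)}=\overline{\varphi_0}$ for all $t$.

\subsection{Uniform estimates}
In this subsection we write $u,\mu,\rho$ for $u_n,\mu_n,\rho(u_n)$, and we put $b=\rho B(u)$. Since $\rho\le1$ and $\rho\|u\|_{L^\infty}\le1$, \eqref{eq:gradB} gives the key bound
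\begin{equation}\label{eq:key}
\|\nabla b\|\le4L\|\Delta u\|.
\end{equation}

\medskip\noindent\textit{First estimate: the energy.} Set
\[
\cE=\frac12\|\nabla u\|^2+\int_{\Td}F_n(u),\qquad\cD=\alpha\|\nabla\mu\|^2+\beta\|\mu-\overline\mu\|^2,\qquad\Gamma=\|\Delta u\|^2+\int_{\Td}\Psi_n''(u)|\nabla u|^2 .
\]
Note that $\|\nabla u\|^2\le2\cE$. The energy is a $C^2$ function of $u\in H_n$ with gradient $\mu$, so the finite-dimensional It\^o formula gives
\[
\mathrm d\cE+\cD\dd t=\frac12\mathcal I\dd t+\mathrm dM,\qquad\mathcal I=\|\nabla P_nb\|^2+\sum_k\int_{\Td}F_n''(u)|P_nb_k|^2,\qquad\mathrm dM=\sum_k(\mu,b_k)\dd W_k .
\]
By $0\le\Psi_n''\le n$ and \eqref{eq:tail},
\[
\int_{\Td}\Psi_n''(u)|P_nb_k|^2\le2\int_{\Td}\Psi_n''(u)|b_k|^2+2\|\nabla Q_nb_k\|^2 .
\]
Together with \eqref{eq:key} and \eqref{eq:B}, this yields
\[
\frac12\mathcal I\le\|\nabla b\|^2+\sum_k\int_{\Td}\Psi_n''(u)|b_k|^2+C_R\|b\|^2\le16L^2\,\Gamma+C\cE .
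\]
Testing the definition of $\mu$ with $-\Delta u\in H_n$ gives $\Gamma\le(\mu,-\Delta u)+C_R\|\nabla u\|^2$. The scalar product is at most $\|\nabla\mu\|\|\nabla u\|$, and also at most $\frac12\|\mu-\overline\mu\|^2+\frac12\Gamma$. Thus
\begin{equation}\label{eq:Gamma}
\Gamma\le\|\nabla\mu\|\|\nabla u\|+C\cE\qquad\text{and}\qquad\Gamma\le\|\mu-\overline\mu\|^2+C\cE .
\end{equation}
If $\alpha>0$ we use the first bound and Young's inequality. If $\alpha=0$ we use the second and $16L^2\le\beta/2$. In both cases $\frac12\mathcal I\le\frac12\cD+C\cE$. Consequently $Y(t)=\sup_{s\le t}\cE(s)+\int_0^t\cD\dd s$ satisfies
\begin{equation}\label{eq:Y}
Y(t)\le3\cE(0)+C\int_0^tY\dd s+3M^*(t).
\end{equation}

We turn to the martingale. If $\alpha>0$, we write $(\mu,b_k)=-(\nabla\mu,\rho g_k(u))$ and note that $|\rho g_k(u)|\le\|g_k'\|_{L^\infty}$. If $\alpha=0$, we write $(\mu,b_k)=(\mu-\overline\mu,b_k)$ and use \eqref{eq:B}. This gives
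\[
\langle M\rangle_t\le\frac{L^2}\alpha Y(t)\quad\text{if }\alpha>0,\qquad\langle M\rangle_t\le\frac{2L^2}\beta\int_0^t\cE\cD\dd s\le\frac{L^2}\beta Y(t)^2\quad\text{if }\alpha=0 .
\]
By \eqref{eq:BDG}, with Young's inequality in the first case and \eqref{eq:small} in the second,
\[
3\|M^*(t)\|_\Lq\le\frac12\|Y(t)\|_\Lq+C .
\]
Taking $y=\varphi_0(x)$ in \eqref{eq:moreau} gives $\int\Psi_n(P_n\varphi_0)\le\max\Psi+\frac n2\|Q_n\varphi_0\|^2$. Hence $\cE(0)\le C(1+\|\nabla\varphi_0\|^2)$ by \eqref{eq:tail}. For fixed $n$, both $\cE$ and $\cD$ grow at most quadratically in $u$, so $Y(T)\in\Lq$. We may therefore take $\Lq$ norms in \eqref{eq:Y}, absorb the martingale term, and apply Gronwall's lemma:
\begin{equation}\label{eq:energy}
\|Y(T)\|_\Lq\le C .
\end{equation}

\medskip\noindent\textit{Second estimate: the singular term.} Define
\[
v=J_n(u),\qquad\xi=\Psi'(v)=n(u-v),\qquad e=-Q_nF_n'(u),
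\]
so that $\mu=-\Delta u+\xi+R'(u)+e$. By \eqref{eq:tail} and $|F_n''|\le n+C_R$,
\begin{equation}\label{eq:e}
\|e\|\le Cn^{-1}\|\nabla u\|.
\end{equation}
Poincar\'e's inequality, if $\alpha>0$, or the definition of $\cD$, if $\alpha=0$, gives $\|\mu-\overline\mu\|^2\le C\cD$. Then \eqref{eq:Gamma} bounds $\|\Delta u\|^2$ by $C(\cE+\cD)$, and by comparison $\|\xi-\overline\xi\|^2\le C(1+\cE+\cD)$.

To bound $\overline\xi$, use the convexity inequality $\xi\,(y-v)\le\Psi(y)-\Psi(v)\le\max\Psi$ at the point $y=\overline{\varphi_0}+\delta_0\operatorname{sign}\xi\in[-1,1]$. Integrate over $\Td$, and note that $\overline v-\overline{\varphi_0}=\overline v-\overline u=-\overline\xi/n$ and $|v|<1$. We get
\[
\delta_0|\overline\xi|-\max\Psi\le(\xi,v-\overline{\varphi_0})=(\xi-\overline\xi,v)-\frac{|\overline\xi|^2}n\le\|\xi-\overline\xi\|.
\]
Since $|\overline u|\le1$, it follows that
\[
S_n^2:=\|u\|_{H^2}^2+\|\xi\|^2+\|\mu\|^2+\alpha\|\nabla\mu\|^2\le C(1+\cE+\cD).
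\]
By \eqref{eq:energy}, we conclude that
\begin{equation}\label{eq:bound}
\E\sup_{t\le T}\|u_n(t)\|_V^p+\E\Big(\int_0^TS_n^2\dd t\Big)^{p/2}\le C .
\end{equation}

\medskip\noindent\textit{Third estimate: the errors.} The quadruple $(u,v,e,r)$ is a perturbed solution, with
\[
r=P_nb-B(u)=-Q_nb-(1-\rho)B(u).
\]
We have $\|u-v\|=\|\xi\|/n\le S_n/n$. The map $s\mapsto s-J_n(s)$ is $1$-Lipschitz and vanishes at $0$, so $\|u-v\|_{W^{1,6}}\le\|u\|_{W^{1,6}}$. Using $|v|<1$ and \eqref{eq:GN}, we find
\[
(1-\rho)\|u\|_{L^\infty}=(\|u\|_{L^\infty}-1)^+\le\|u-v\|_{L^\infty}\le Cn^{-1/4}S_n .
\]
As $\|\nabla u\|^2\le\|u\|_{L^\infty}\|\Delta u\|$, this gives $(1-\rho)^2\|B(u)\|^2\le Cn^{-1/4}S_n^2$. Also $\|Q_nb\|\le Cn^{-2}S_n$, by \eqref{eq:tail} and \eqref{eq:key}. Recalling \eqref{eq:e} and restoring the index $n$, we have shown
\begin{equation}\label{eq:err}
\|u_n-v_n\|+\|e_n\|\le Cn^{-1}S_n,\qquad\|r_n\|^2\le Cn^{-1/4}S_n^2 .
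\end{equation}

\subsection{Passage to the limit}
Let $\mathcal O=\Omega\times(0,T)\times\Td$. We apply Section \ref{sec:unique} to the approximations of indices $n\le m$. By \eqref{eq:bound} and \eqref{eq:err}, $\E\Theta\le Cn^{-1/4}$. The initial difference $(P_n-P_m)\varphi_0$ has zero mean and tends to $0$ in $L^2(\Omega;H)$.

If $\alpha>0$, Lemma \ref{lem:dual} with exponent $1$ shows that $(u_n)$ is Cauchy in $L^2(\mathcal O)$, hence in $L^1(\mathcal O)$. If $\alpha=0$, Chebyshev's inequality and \eqref{eq:bound} give $\E\int_0^T\tau_K\dd t\le C/K$, so Lemma \ref{lem:L1} yields
\[
\limsup_{n,m\to\infty}\|u_n-u_m\|_{L^1(\mathcal O)}\le C\eps(1+\kappa_K)+\frac CK .
\]
Letting $\eps\to0$ and then $K\to\infty$, we see that $(u_n)$ is again Cauchy in $L^1(\mathcal O)$.

Now $|v_n|<1$ and $u_n-v_n\to0$ in $L^2(\mathcal O)$. Hence $u_n$ and $v_n$ converge in $L^2(\mathcal O)$ to a progressively measurable process $\varphi$ with $|\varphi|\le1$. Along a subsequence, $v_n\to\varphi$ a.e.\ in $\mathcal O$, and $u_n\to\varphi$ in $H$ a.e.\ in $\Omega\times(0,T)$. The functions $\Psi'(v_n)$ are bounded in $L^2(\mathcal O)$, so Fatou's lemma and \textbf{(A1)} force $|\varphi|<1$ a.e. Thus $\Psi'(v_n)\to\Psi'(\varphi)$ a.e., and therefore weakly in $L^2(\mathcal O)$. By \eqref{eq:bound} and \eqref{eq:err},
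\begin{align*}
u_n&\rightharpoonup\varphi&&\text{in }L^p(\Omega;L^2(0,T;H^2(\Td))),\\
\mu_n&\rightharpoonup\mu:=-\Delta\varphi+F'(\varphi)&&\text{in }L^p(\Omega;L^2(0,T;H)),\\
\alpha\mu_n&\rightharpoonup\alpha\mu&&\text{in }L^p(\Omega;L^2(0,T;V)).
\end{align*}
Moreover, $\operatorname{ess\,sup}_t\|\varphi(t)\|_V\le\liminf_n\sup_t\|u_n(t)\|_V$ almost surely. So $\varphi\in L^p_w(\Omega;L^\infty(0,T;V))$ by Fatou's lemma.

Finally, \eqref{eq:B} and \eqref{eq:err} give $\E\int_0^T\|B(u_n)+r_n-B(\varphi)\|_{V^*}^2\dd t\to0$. By It\^o's isometry, every term in the integrated form of \eqref{eq:scheme} converges weakly in $L^2(\Omega\times(0,T);V^*)$. Hence \eqref{eq:weak} holds for a.e.\ $(\omega,t)$. Its right-hand side is an adapted process with continuous paths in $V^*$, and we take it as the representative of $\varphi$. Then \eqref{eq:weak} holds almost surely for all $t$, and $\varphi(0)=\varphi_0$. A path that is continuous in $V^*$ and essentially bounded in $V$ is bounded in $V$, and so it is continuous in $H$, because $\|y\|^2\le\|y\|_V\|y\|_{V^*}$. As $|\varphi|\le1$, we obtain $\varphi\in L^p(\Omega;C^0([0,T];H))$.

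Thus $\varphi$ satisfies Definition \ref{def:sol}, and $\mu$ has the stated integrability. This proves Theorems \ref{thm:eCH} and \ref{thm:eAC}.\qed

\end{document}
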